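\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Ob}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{Resonance invariants of the exterior Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
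Hassell and Zworski showed that the Dirichlet scattering resonances distinguish a ball in $\R^3$ from all other connected obstacles. We settle the next case of this problem: in dimension five, and also in dimension nine, any smooth obstacle with the resonances of a ball is a ball. In every odd dimension $d\ge5$ the same holds for centrally symmetric obstacles. The invariants we use come from comparing the heat trace with the low frequency expansion of the Dirichlet-to-Neumann operator. They are combined with two sharp isoperimetric inequalities for the capacity, one of which concerns the first purely imaginary resonance.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Dirichlet resonances}
Throughout the paper, $d\ge5$ is odd. An \emph{obstacle} is the closure $\Ob\subset\R^d$ of a nonempty bounded open set with smooth boundary $M$, such that $\Omega=\R^d\setminus\Ob$ is connected. The obstacle itself may be disconnected. The resolvent of the exterior problem
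\begin{equation}\label{ext}
\begin{cases}
-\Delta u-\lambda^2u=f&\text{ in }\Omega,\\
u=0&\text{ on }M,
\end{cases}
\end{equation}
continues meromorphically from the upper half-plane to $\mathbb C$. Its poles, counted with multiplicity, are the \emph{resonances} of $\Ob$. They lie in the lower half-plane; see \cite{DZ}.

The most basic inverse question is whether the resonances can tell a ball from other obstacles. Hassell and Zworski \cite{HZ} proved that they can for connected obstacles in $\R^3$. Christiansen \cite{Ch} obtained a positive answer in all odd dimensions for the \emph{Neumann} condition; see also the survey \cite{DH}. To our knowledge, the Dirichlet problem has remained open in every odd dimension $d\ge5$.

\subsection{Resonance invariants}
Our method resembles the one by which Polterovich and Sher \cite{PS} recognized the three-dimensional ball from its Steklov spectrum (see \cite{Sp} for higher dimensions). They expand the Dirichlet-to-Neumann operator, read off the first few invariants, and show that these force equality in an inequality which is sharp only for balls.

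For \eqref{ext}, local invariants do not seem to be enough. Volume and total mean curvature enter the heat trace through terms which are not separately recovered from the resonances. The next coefficient is a multiple of $\int_M\big(7(\operatorname{tr}A)^2-10|A|^2\big)$, where $A$ is the second fundamental form, and the trace and the trace-free part of $A$ contribute to it with opposite signs. We therefore expand the Dirichlet-to-Neumann operator at \emph{low} frequency, and match the result with the heat invariants.

Let $v$ be the equilibrium potential of $\Ob$: it equals $1$ on $\Ob$, is harmonic in $\Omega$, and tends to zero at infinity. The capacity is $\Capa(\Ob)=\int|\nabla v|^2$. Let $Z:\Omega\to\R^d$ be the solution of
\[
\Delta Z=2\nabla v\ \text{ in }\Omega,\qquad Z=0\ \text{ on }M,\qquad Z(x)\to0\ \text{ as }|x|\to\infty,
\]
and set
\[
J(\Ob)=\frac12\int_\Omega|\nabla Z|^2 .
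\]
This quantity is finite and scales like a volume. We write $H_1$ for the mean curvature of $M$, normalized to be $1$ on the unit sphere. The following theorem is established in section \ref{sec:inv}.

\begin{theorem}\label{invariants}
Two obstacles with the same resonances have the same values of
\[
\Vol(\Ob)+J(\Ob),\qquad \Vol(M),\qquad \Capa(\Ob)-\frac{d-1}{3}\int_MH_1 .
\]
\end{theorem}

\subsection{Isoperimetric inequalities}
Theorem \ref{invariants} does not give the capacity itself. We will bound it from both sides. The first bound comes from the following inequality, in which $B_R$ denotes a closed ball of radius $R$.

\begin{theorem}\label{isoJ}
Suppose that $\Capa(\Ob)=\Capa(B_R)$. Then $\Vol(\Ob)\le\Vol(B_R)$, and
\begin{equation}\label{isoJeq}
\Vol(\Ob)+J(\Ob)\le\frac{3d-4}{d-4}\Vol(B_R)-\frac13\big(\Vol(B_R)-\Vol(\Ob)\big).
\end{equation}
Equality holds if $\Ob$ is a ball.
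\end{theorem}

The inequality between the volumes is the classical theorem of Poincar\'e and Szeg\H{o} \cite{PSz}. Its proof is one of the steps in the proof of \eqref{isoJeq}.

The opposite bound comes from resonances on the imaginary axis. Let $I_\nu$ and $K_\nu$ be the modified Bessel functions, and let $\kappa_d$ be the unique positive root of
\begin{equation}\label{kappad}
K_\nu(\kappa)=\pi I_\nu(\kappa),\qquad
\nu=\begin{cases}d/2-1,&d\equiv1\bmod4,\\ d/2,&d\equiv3\bmod 4.\end{cases}
\end{equation}
For example, $\kappa_5=1$. The purely imaginary resonance of $B_R$ closest to the origin is $-i\kappa_d/R$; see section \ref{sec:ball}.

\begin{theorem}\label{isoR}
Suppose that $\Capa(\Ob)=\Capa(B_R)$, and that either $d\in\{5,9\}$ or $\Ob$ is centrally symmetric. Then $\Ob$ has a resonance $-i\kappa$ with $0<\kappa\le\kappa_d/R$.
\end{theorem}

\begin{remark}
Purely imaginary resonances were studied by Lax and Phillips \cite{LP}, who estimated their number by comparison with inscribed and circumscribed balls. Theorem \ref{isoR} does not require $\Ob$ to contain $B_R$. By a result of Ralston \cite{Ra}, the resonances of $B_R$ satisfy $\operatorname{Im}\lambda\le-1/R$. Hence among all obstacles in $\R^5$ of given capacity, or of given volume, the ball has the widest resonance-free strip.
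\end{remark}

Theorems \ref{isoJ} and \ref{isoR} are proved in sections \ref{sec:isoJ} and \ref{sec:isoR}.

\subsection{Application to resonant rigidity}
We can now state our main result.

\begin{theorem}\label{main}
Let $\Ob\subset\R^d$ be an obstacle with the same Dirichlet resonances as $B_\rho$.
\begin{enumerate}
\item[(i)] If $d=5$ or $d=9$, then $\Ob$ is a ball of radius $\rho$.
\item[(ii)] If $d\ge5$ is any odd number and $\Ob$ is centrally symmetric, then $\Ob$ is a ball of radius $\rho$.
\end{enumerate}
\end{theorem}

No connectedness, convexity or curvature assumption is made, and $\Ob$ need not be close to a ball. The proof has two steps. Theorems \ref{invariants} and \ref{isoJ} show that an obstacle with the resonances of $B_\rho$, other than a ball, must have larger capacity than $B_\rho$. Theorem \ref{isoR} then produces a resonance that $B_\rho$ does not have.

We do not settle the problem for non-symmetric obstacles when $d=7$ or $d\ge11$. The first step is valid in all odd dimensions $d\ge5$, so these cases would follow from the next statement.

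\begin{conj}
Theorem \ref{isoR} holds for all obstacles in all odd dimensions $d\ge5$.
\end{conj}

\subsection{Plan of the paper}
Section \ref{sec:det} collects the facts about the scattering determinant that we need. In section \ref{sec:inv} we compute its expansion at low frequency, prove Theorem \ref{invariants}, and test the formulas on the ball in $\R^5$. Sections \ref{sec:isoJ} and \ref{sec:isoR} contain the two isoperimetric inequalities, and Theorem \ref{main} is deduced in section \ref{sec:main}. Two auxiliary lemmas are proved in section \ref{sec:aux}.

\section{The scattering determinant and the Dirichlet-to-Neumann operator}\label{sec:det}

\subsection{Layer potentials}
We use the abbreviations
\[
n=d-2,\qquad \epsilon=(-1)^{(d-1)/2},\qquad a_\kappa=\tfrac12(2\pi)^{1-d}\kappa^{n},\qquad b_d=\Vol(B_1).
\]
For $\kappa\ge0$, let $G_\kappa$ be the decaying fundamental solution of $-\Delta+\kappa^2$. Since $d$ is odd, $G_\kappa(x)$ equals $|x|^{-n}e^{-\kappa|x|}$ times a polynomial in $\kappa|x|$, and so it is entire in $\kappa$. We have
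\begin{equation}\label{Gexp}
G_\kappa=G_0-\kappa^2\,G_0*G_0+O(\kappa^3),\qquad (G_0*G_0)(x)=\frac{|x|^2G_0(x)}{2(d-4)},
\end{equation}
and, by Stone's formula \cite[Section 3.1]{DZ},
\begin{equation}\label{stone}
G_{-\kappa}(x)=G_\kappa(x)-\epsilon a_\kappa\int_{\Sp}e^{\kappa\omega\cdot x}\,d\omega .
\end{equation}

Let $S_\kappa:H^{-1/2}(M)\to H^{1/2}(M)$ be the single layer operator with kernel $G_\kappa(x-y)$, and let $\langle\cdot,\cdot\rangle$ be the bilinear pairing on $M$. The family $S_\kappa$ is entire, it is symmetric, and $S_\kappa-S_0$ is compact. For $\kappa\ge0$ the operator $S_\kappa$ is positive and invertible. Its inverse
\[
\D_\kappa=S_\kappa^{-1}
\]
is the sum of the interior and exterior Dirichlet-to-Neumann operators of $-\Delta+\kappa^2$. We refer to \cite[Chapters 7 and 9]{Ta} for these facts.

The equilibrium measure is $\mu=\D_01=-\Delta v$. It has the positive density $|\nabla v|$ on $M$, and its mass is $\Capa(\Ob)$. For the unit ball we write $v_B=\min(1,|x|^{-n})$ and $\mu_B$. The density of $\mu_B$ is $n$, and $\Capa(B_1)=ndb_d$.

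\subsection{The scattering determinant}
Let $s(\lambda)$ be the determinant of the scattering matrix of \eqref{ext}. Writing the scattered wave as a single layer potential gives the standard representation of the scattering matrix (see \cite[Chapter 9]{Ta}). At $\lambda=i\kappa$ it yields
\begin{equation}\label{smat}
s(i\kappa)=\det(\Id-\epsilon a_\kappa T_\kappa),\qquad
T_\kappa(\omega,\omega')=\big\langle e^{\kappa\omega\cdot x},\D_\kappa e^{-\kappa\omega'\cdot x}\big\rangle ,
\end{equation}
where $T_\kappa$ acts on $L^2(\Sp)$. This holds for $\kappa>0$ and for complex $\kappa$ near zero. By \eqref{stone} and the identity $\det(\Id+XY)=\det(\Id+YX)$,
\begin{equation}\label{sdet}
s(i\kappa)=\det(\D_\kappa S_{-\kappa}).
\end{equation}
Define the scattering phase $\xi$ on the real line by $s=e^{-2\pi i\xi}$ and $\xi(0)=0$.

We need two more known results. The first is the factorization theorem of Zworski \cite{Zw}:
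\begin{equation}\label{factor}
s(\lambda)=e^{ig(\lambda)}\frac{P(-\lambda)}{P(\lambda)},
\end{equation}
where $P$ is the Weierstrass product of genus $d$ over the resonances and $g$ is a polynomial of degree at most $d$. In particular, for $\kappa>0$ the point $-i\kappa$ is a resonance if and only if $s(i\kappa)=0$.

The second is the Birman--Krein formula, together with the heat trace expansion \cite{JK,BG}. Let $\Delta_\Omega$ be the Dirichlet Laplacian, and extend $e^{t\Delta_\Omega}$ by zero to $L^2(\R^d)$. Then, as $t\to0+$,
\begin{multline}\label{heat}
\int_0^\infty e^{-t\lambda^2}\xi'(\lambda)\,d\lambda=\Tr\big(e^{t\Delta}-e^{t\Delta_\Omega}\big)\\
=(4\pi t)^{-d/2}\left(\Vol(\Ob)+\frac{\sqrt{\pi t}}2\Vol(M)+\frac{(d-1)t}3\int_MH_1+O(t^{3/2})\right).
\end{multline}

\subsection{The unit ball}\label{sec:ball}
Let $\Ob=B_1$, and put $\nu=\ell+d/2-1$. On spherical harmonics of degree $\ell$, the operator $S_\kappa$ acts as $I_\nu(\kappa)K_\nu(\kappa)$. By \eqref{stone} and the Funk--Hecke formula, $S_{-\kappa}$ acts as
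\begin{equation}\label{balleig}
I_\nu(\kappa)\big(K_\nu(\kappa)-\epsilon(-1)^\ell\pi I_\nu(\kappa)\big).
\end{equation}
The ratio $K_\nu/I_\nu$ decreases from $\infty$ to $0$ as a function of $\kappa$, and increases with $\nu$. Hence the smallest positive zero of $s(i\kappa)$ is the number $\kappa_d$ from \eqref{kappad}. It corresponds to $\ell=0$ if $\epsilon=1$, and to $\ell=1$ if $\epsilon=-1$.

For $\nu=m+\frac12$ with $m$ odd, $K_\nu(\kappa)-\pi I_\nu(\kappa)=\sqrt{\pi/2}\,\kappa^{-\nu}e^\kappa\theta_m(-\kappa)$, where $\theta_m$ is the reverse Bessel polynomial. We will use
\begin{equation}\label{theta}
\theta_1(\kappa)=\kappa+1,\qquad \theta_3(\kappa)=\kappa^3+6\kappa^2+15\kappa+15 .
\end{equation}
Thus $\theta_1(-\kappa_5)=0$ and $\theta_3(-\kappa_9)=0$.

\section{Computation of resonance invariants}\label{sec:inv}

\subsection{Low frequency expansion}
The following identity, proved in section \ref{pfJ}, expresses $J$ through the Dirichlet-to-Neumann operator.

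\begin{lemma}\label{Jformula}
We have $Z=O(|x|^{1-n})$ and $\nabla Z=O(|x|^{-n})$ at infinity. Moreover,
\[
2J(\Ob)=d\int_{\R^d}v^2+\int|x|^2d\mu-\sum_{j=1}^d\langle x_j,\D_0x_j\rangle .
\]
\end{lemma}

\begin{proposition}\label{low}
Let $c_d=(2\pi)^{-d}b_d$. As $\lambda\to0$,
\[
\xi(\lambda)=c_d\left(\frac d2\Capa(\Ob)\lambda^{d-2}-J(\Ob)\lambda^d\right)+O(\lambda^{d+1}).
\]
\end{proposition}

\begin{proof}
Let $S'$ be the operator on $M$ with kernel $(G_0*G_0)(x-y)$. By \eqref{Gexp},
\[
\D_\kappa=\D_0+\kappa^2\D_0S'\D_0+O(\kappa^3).
\]
We have $\D_01=\mu$ and $\langle\mu,S'\mu\rangle=\int v^2$. Expand the exponentials in \eqref{smat} and average over $\omega=\omega'$. Since the mean of $\omega_j\omega_k$ is $\delta_{jk}/d$, this gives
\[
\frac{\Tr T_\kappa}{db_d}=\Capa(\Ob)+\kappa^2\left(\int v^2+\frac1d\int|x|^2d\mu-\frac1d\sum_j\langle x_j,\D_0x_j\rangle\right)+O(\kappa^3).
\]
By Lemma \ref{Jformula}, the coefficient of $\kappa^2$ is $2J(\Ob)/d$. Further, $\log s(i\kappa)=-\epsilon a_\kappa\Tr T_\kappa+O(\kappa^{2n})$, and $2n\ge d+1$ because $d\ge5$. Therefore
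\begin{equation}\label{logs}
\log s(i\kappa)=-\epsilon a_\kappa db_d\left(\Capa(\Ob)+\frac2dJ(\Ob)\kappa^2\right)+O(\kappa^{d+1}).
\end{equation}
It remains to put $\kappa=-i\lambda$ and to note that $\epsilon\kappa^n=i\lambda^n$.
\end{proof}

\subsection{Proof of Theorem \ref{invariants}}
Take two obstacles with the same resonances, and denote by $[\,\cdot\,]$ the difference between the values of a quantity on them. By \eqref{factor}, $[\xi]$ is a polynomial of degree at most $d$. As in \cite{Ch}, we restrict this polynomial using its behavior at zero. Here Proposition \ref{low} identifies it completely:
\[
[\xi](\lambda)=c_d\left(\frac d2[\Capa]\lambda^{d-2}-[J]\lambda^d\right).
\]
Since $c_d\Gamma(d/2+1)=(4\pi)^{-d/2}$, it follows that
\[
\int_0^\infty e^{-t\lambda^2}[\xi]'(\lambda)\,d\lambda=(4\pi t)^{-d/2}\big(-[J]+[\Capa]\,t\big).
\]
Comparison with \eqref{heat} gives $[\Vol(\Ob)]=-[J]$, $[\Vol(M)]=0$ and $\frac{d-1}3[\int_MH_1]=[\Capa]$. This proves the theorem.

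\subsection{Example: the ball in $\R^5$}
For the unit ball in any dimension $d\ge5$, we have $Z=(|x|^{-n}-|x|^{-d})\,x$. Integration gives
\begin{equation}\label{Jball}
J(B_1)=\frac{2d}{d-4}\,b_d .
\end{equation}
When $d=5$ we get $\Capa(B_1)=8\pi^2$ and $J(B_1)=16\pi^2/3$, so that \eqref{logs} predicts
\[
\log s(i\kappa)=-\frac23\kappa^3-\frac8{45}\kappa^5+O(\kappa^6).
\]
On the other hand, we may use \eqref{sdet} and \eqref{balleig}. The harmonic of degree zero contributes
\[
\log\frac{e^{2\kappa}(1-\kappa)}{1+\kappa}=-\frac23\kappa^3-\frac25\kappa^5+O(\kappa^7).
\]
Each of the five harmonics of degree one contributes $\frac2{45}\kappa^5+O(\kappa^7)$, and the higher ones contribute $O(\kappa^7)$ in total. As $-\frac25+\frac29=-\frac8{45}$, the two computations agree.

\section{Proof of Theorem \ref{isoJ}}\label{sec:isoJ}

We first bound $J$ by the integral of a function of $v$, and then compare the level sets of $v$ with balls. For $0\le t\le1$ put
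\[
q=t^{2/n},\qquad h(t)=t(1-q),\qquad N(t)=\frac d2\,t^2(1-q^2).
\]

\subsection{A bound in terms of the equilibrium potential}

\begin{lemma}\label{JN}
We have $J(\Ob)\le\int_\Omega N(v)$, with equality for balls.
\end{lemma}

\begin{proof}
We use a ground state substitution, as in the usual proof of Hardy's inequality. Write $Z=h(v)\eta$. The function $h(v)$ is positive in $\Omega$ and, by the Hopf lemma, vanishes to exactly first order on $M$. Hence $\eta$ is smooth up to $M$. At infinity, $\eta=O(|x|)$ and $\nabla\eta=O(1)$.

In each integration by parts below, the boundary term on $M$ vanishes. The boundary term on the sphere of radius $r$ is $O(r^{2-n})$, which tends to zero since $n\ge3$. The functions $h$, $h'$, $h''$ and $q$ are evaluated at $t=v$.

The equation for $Z$ gives $\int_\Omega|\nabla Z|^2=-2\int_\Omega Z\cdot\nabla v$, and hence
\begin{equation}\label{Jvar}
J(\Ob)=-2\int_\Omega h\,\eta\cdot\nabla v-\frac12\int_\Omega|\nabla Z|^2 .
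\end{equation}
Since $\Delta(h(v))=h''|\nabla v|^2$, we have
\[
\int_\Omega|\nabla Z|^2=\int_\Omega\Big(h^2|\nabla\eta|^2-hh''|\nabla v|^2|\eta|^2\Big).
\]
We also have $-2\int_\Omega hh'\,\eta\cdot\nabla v=\int_\Omega h^2\dv\eta$. Substitute these two identities in \eqref{Jvar}, and use $1-h'=dq/n$ and $h''=-2dq/(n^2v)$. The result is
\[
J(\Ob)=\int_\Omega h^2\Big(\dv\eta-\frac12|\nabla\eta|^2\Big)
+\int_\Omega\frac{dhq}{n^2v}\Big(-2nv\,\eta\cdot\nabla v-|\nabla v|^2|\eta|^2\Big).
\]
The first bracket equals $\frac d2-\frac12|\nabla\eta-\Id|^2\le\frac d2$. By the Cauchy--Schwarz inequality, the second is at most $n^2v^2$. Thus the total integrand is at most
\[
\frac d2h^2+dhqv=\frac d2v^2(1-q)(1+q)=N(v).
\]
For a ball centered at the origin, $\eta=x$, and both estimates are equalities.
\end{proof}

\subsection{Level sets}
By scaling we may assume that $R=1$. For $0<t\le1$ let $V(t)=\Vol\{v\ge t\}$, so that $V(1)=\Vol(\Ob)$. Put $\alpha=d/n$, and define $e(t)$ by
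\[
V(t)=b_d\,\big(t+e(t)\big)^{-\alpha}.
\]
For the unit ball, $e=0$.

We claim that $e$ is nonnegative and nondecreasing; this is the argument of Poincar\'e and Szeg\H{o} \cite{PSz}. At a regular value $t$ we have $\int_{v=t}|\nabla v|=ndb_d$ and $-V'(t)=\int_{v=t}|\nabla v|^{-1}$. The Cauchy--Schwarz and isoperimetric inequalities give
\[
-ndb_d\,V'(t)\ge\Vol(\{v=t\})^2\ge d^2b_d^{2/d}\,V(t)^{2-2/d}.
\]
This says that the positive increasing function $t+e(t)$ has derivative at least $1$ almost everywhere, and the claim follows. In particular,
\[
\delta:=1-\frac{\Vol(\Ob)}{b_d}=1-(1+e(1))^{-\alpha}\ge0 .
\]

Set $\delta(t)=t^{-\alpha}-(t+e(t))^{-\alpha}$. The function $y\mapsto1-(1+y)^{-\alpha}$ is concave and vanishes at $y=0$. Therefore
\begin{equation}\label{deltat}
0\le\delta(t)\le t^{-\alpha}\Big(1-\big(1+e(1)/t\big)^{-\alpha}\Big)\le t^{-\alpha-1}\delta .
\end{equation}
Since $N(0)=N(1)=0$, we have $\int_\Omega N(v)=\int_0^1N'(t)V(t)\,dt$, and the integral converges absolutely. By Lemma \ref{JN}, including its equality case,
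\begin{equation}\label{Jdiff}
J(\Ob)-J(B_1)\le-b_d\int_0^1N'(t)\delta(t)\,dt .
\end{equation}
Now $N'(t)=d\cdot t(1-\alpha q^2)$ is negative exactly when $q>\alpha^{-1/2}$. Changing the variable from $t$ to $q$, we find
\[
\int_{N'<0}|N'(t)|\,t^{-\alpha-1}dt=\frac{dn}2\int_{\alpha^{-1/2}}^1(\alpha-q^{-2})\,dq
=\frac{2d}{(\sqrt d+\sqrt n)^2}<\frac23 .
\]
The last inequality is equivalent to $3d^2-12d-4>0$, which holds for $d\ge5$. Hence \eqref{deltat} and \eqref{Jdiff} give $J(\Ob)\le J(B_1)+\frac23b_d\delta$. Adding $\Vol(\Ob)=b_d-b_d\delta$ and using \eqref{Jball}, we obtain \eqref{isoJeq}.

\section{Proof of Theorem \ref{isoR}}\label{sec:isoR}

\subsection{A criterion for an imaginary resonance}

\begin{lemma}\label{criterion}
Suppose that $\langle\sigma,S_{-\kappa_0}\sigma\rangle\le0$ for some $\kappa_0>0$ and some real nonzero $\sigma\in H^{-1/2}(M)$. Then $\Ob$ has a resonance $-i\kappa$ with $0<\kappa\le\kappa_0$.
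\end{lemma}

\begin{proof}
Equip $H^{-1/2}(M)$ with the inner product defined by $S_0$. For real $\kappa$, the operator $\D_0S_{-\kappa}$ is self-adjoint, depends continuously on $\kappa$, and differs from the identity by a compact operator. The bottom of its spectrum is $1$ at $\kappa=0$ and is nonpositive at $\kappa=\kappa_0$. So $S_{-\kappa}$ has a nontrivial kernel for some $\kappa\in(0,\kappa_0]$. Then $s(i\kappa)=0$ by \eqref{sdet}, and $-i\kappa$ is a resonance by \eqref{factor}.
\end{proof}

For the rest of this section we scale so that $R=1$, and put
\[
\kappa=\kappa_d,\qquad C=\Capa(\Ob)=\Capa(B_1).
\]
Thus $\mu$ and $\mu_B$ both have mass $C$. For real measures with bounded densities on $M$ or on the unit sphere, define
\[
\B(\sigma,\tau)=\iint(G_0-G_{-\kappa})(x-y)\,d\sigma(x)\,d\tau(y),\qquad L_\sigma(\omega)=\int e^{\kappa\omega\cdot x}d\sigma(x).
\]
By \eqref{stone} and Plancherel's theorem,
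\begin{equation}\label{Bform}
\B(\sigma,\sigma)=\frac1{(2\pi)^d}\int_{\R^d}\frac{\kappa^2|\hat\sigma(k)|^2}{|k|^2(|k|^2+\kappa^2)}\,dk
+\epsilon a_\kappa\int_{\Sp}L_\sigma(\omega)L_\sigma(-\omega)\,d\omega .
\end{equation}

\subsection{Centrally symmetric obstacles}\label{sec:sym}
After a translation, $\Ob=-\Ob$, and so $\mu$ is even. By \eqref{Bform}, the form $\B$ is nonnegative on even measures if $\epsilon=1$, and on odd measures if $\epsilon=-1$. On such measures,
\begin{equation}\label{tangent}
\B(\sigma,\sigma)\ge2\B(\sigma,\tau)-\B(\tau,\tau).
\end{equation}
Convexity arguments of this kind are familiar from the study of attractive-repulsive energies \cite{Lo,FM}.

\subsubsection*{The case $d\equiv1\bmod4$}
By section \ref{sec:ball}, the function $G_{-\kappa}*\mu_B$ vanishes on the unit sphere. It solves $\Delta u=\kappa^2u$ off the sphere, so it vanishes in $B_1$. Outside $B_1$ it equals $-y(r)$, where $r=|x|$ and, by the jump relation,
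\[
(r^{d-1}y')'=\kappa^2r^{d-1}y,\qquad y(1)=0,\quad y'(1)=n .
\]
Thus $y>0$ and $r^{d-1}y'\ge n$ for $r>1$, which gives $y\ge1-r^{-n}$. Consequently,
\[
(G_0-G_{-\kappa})*\mu_B\ge1\quad\text{in }\R^d,\ \text{ with equality in }B_1 .
\]
It follows that $\B(\mu,\mu_B)\ge C$ and
\begin{equation}\label{BBall}
\B(\mu_B,\mu_B)=C .
\end{equation}
By \eqref{tangent}, $\B(\mu,\mu)\ge C$. Hence $\langle\mu,S_{-\kappa}\mu\rangle=C-\B(\mu,\mu)\le0$, and Lemma \ref{criterion} applies.

\subsubsection*{The case $d\equiv3\bmod4$}
We use the odd measures $\sigma_j=x_j\mu$ and $\tau_j=x_j\mu_B$, and write $X=\int|x|^2d\mu$. We have
\[
G_0*\tau_j=\frac nd\,x_j\min(1,r^{-d}).
\]
By section \ref{sec:ball}, $G_{-\kappa}*\tau_j$ vanishes in $B_1$. Outside it equals $-x_jy(r)$, where now
\[
(r^{d+1}y')'=\kappa^2r^{d+1}y,\qquad y(1)=0,\quad y'(1)=n .
\]
As before, $y\ge\frac nd(1-r^{-d})$. Therefore $\sum_jx_j\,(G_0-G_{-\kappa})*\tau_j\ge\frac nd|x|^2$, with equality in $B_1$. By \eqref{tangent},
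\begin{equation}\label{odd1}
\sum_j\B(\sigma_j,\sigma_j)\ge\frac nd(2X-C).
\end{equation}

Next we use the identity $2x\cdot y=|x|^2+|y|^2-|x-y|^2$. Since $G_0*\mu=1$ on $M$, the second formula in \eqref{Gexp} gives
\begin{equation}\label{odd2}
\sum_j\langle\sigma_j,S_0\sigma_j\rangle=X-(d-4)\int v^2 .
\end{equation}
The radial function $U=G_0*v_B$ satisfies $-\Delta U=v_B\le1$ and $U(0)=\frac1{2(d-4)}$. Hence $U\ge U(0)-\frac{|x|^2}{2d}$, with equality in $B_1$. It follows that
\begin{equation}\label{odd3}
\int v^2\ge2\int vv_B-\int v_B^2=2\int U\,d\mu-\int U\,d\mu_B\ge\frac C{2(d-4)}+\frac C{2d}-\frac Xd .
\end{equation}
Combining \eqref{odd1}, \eqref{odd2} and \eqref{odd3}, we obtain
\[
\sum_j\langle\sigma_j,S_{-\kappa}\sigma_j\rangle\le\left(1+\frac{d-4}d-\frac{2n}d\right)X+\left(\frac nd-\frac12-\frac{d-4}{2d}\right)C=0 .
\]
So Lemma \ref{criterion} applies to at least one of the $\sigma_j$.

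\subsection{Dimensions five and nine}
Without symmetry, the last term of \eqref{Bform} is not a sum of squares, and no single choice of the origin makes it one. We decompose $\B$ into one-dimensional forms, and then choose the origin separately in each direction.

Let $d=2m+3$ with $m\in\{1,3\}$, so that $\epsilon=1$. For a compactly supported measure $p\ge0$ on $\R$, set
\[
\E(p)=\frac1{2\pi}\int_\R\frac{\kappa^2k^{2m}}{k^2+\kappa^2}|\hat p(k)|^2dk
+\kappa^{2m+1}\int e^{\kappa t}dp(t)\int e^{-\kappa t}dp(t)\ \in[0,\infty].
\]
Let $p_\omega$ be the push-forward of $\mu$ under the map $x\mapsto\omega\cdot x$. Passing to polar coordinates in \eqref{Bform}, we get
\begin{equation}\label{radon}
\B(\mu,\mu)=\frac12(2\pi)^{1-d}\int_{\Sp}\E(p_\omega)\,d\omega .
\end{equation}
The same formula holds for $\mu_B$, all of whose push-forwards equal one fixed multiple of
\[
p_0(t)=(1-t^2)_+^m .
\]

\begin{lemma}\label{oneD}
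Let $m\in\{1,3\}$ and $\kappa=\kappa_{2m+3}$. If a compactly supported measure $p\ge0$ has the same mass as $p_0$, then $\E(p)\ge\E(p_0)$.
\end{lemma}

This lemma is proved in section \ref{pf1D}. The functional $\E$ is quadratic, and $\mu$ and $\mu_B$ have the same mass. Hence Lemma \ref{oneD} and \eqref{radon} show that $\B(\mu,\mu)\ge\B(\mu_B,\mu_B)$. By \eqref{BBall},
\[
\langle\mu,S_{-\kappa}\mu\rangle=C-\B(\mu,\mu)\le0 .
\]
Lemma \ref{criterion} now completes the proof of Theorem \ref{isoR}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The lower bound for the capacity}
The first step needs no restriction on the dimension or on the shape of $\Ob$.

\begin{proposition}\label{lower}
Let $d\ge5$ be odd, and let $\Ob$ have the same resonances as $B_\rho$. Then either $\Ob$ is a ball of radius $\rho$, or $\Capa(\Ob)>\Capa(B_\rho)$.
\end{proposition}

\begin{proof}
Suppose that $\Capa(\Ob)=\Capa(B_R)$ with $R\le\rho$. By Theorem \ref{invariants}, formula \eqref{Jball} and Theorem \ref{isoJ},
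\[
\frac{3d-4}{d-4}\Vol(B_\rho)=\Vol(\Ob)+J(\Ob)\le\frac{3d-4}{d-4}\Vol(B_R)-\frac13\big(\Vol(B_R)-\Vol(\Ob)\big).
\]
Since $\Vol(\Ob)\le\Vol(B_R)\le\Vol(B_\rho)$, the three volumes must be equal. By Theorem \ref{invariants}, we also have $\Vol(M)=\Vol(\partial B_\rho)$. Thus $\Ob$ gives equality in the isoperimetric inequality, and is a ball of radius $\rho$.
\end{proof}

\begin{remark}
By the third invariant in Theorem \ref{invariants}, in the second alternative the total mean curvature of $M$ also exceeds that of $\partial B_\rho$. So in every odd dimension $d\ge5$, a ball is determined by its resonances together with its total mean curvature.
\end{remark}

\subsection{Application of the imaginary resonance}
Let $\Ob$ be as in Theorem \ref{main}, and suppose that it is not a ball of radius $\rho$. By Proposition \ref{lower}, $\Capa(\Ob)=\Capa(B_R)$ for some $R>\rho$. By Theorem \ref{isoR}, $\Ob$ has a resonance $-i\kappa$ with
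\[
0<\kappa\le\kappa_d/R<\kappa_d/\rho .
\]
By section \ref{sec:ball}, $B_\rho$ has no such resonance. This contradiction proves the theorem.

\section{Proofs of auxiliary lemmas}\label{sec:aux}

\subsection{Proof of Lemma \ref{Jformula}}\label{pfJ}
Let $w_j$ be the continuous function which equals $x_j$ on $\Ob$, is harmonic in $\Omega$, and tends to zero at infinity. Then
\[
Z_j=x_jv-w_j ,
\]
because the right-hand side solves the problem defining $Z_j$. Both $v$ and $w_j$ are $O(|x|^{-n})$, and their gradients are $O(|x|^{-n-1})$. This gives the stated decay, which justifies the integrations by parts below.

Extend $Z_j$ by zero to $\Ob$. As $w_j$ is harmonic in $\Omega$ and $Z_j$ vanishes on $M$, we have $\int\nabla Z_j\cdot\nabla w_j=0$. Hence
\[
\int|\nabla Z_j|^2=\int|\nabla(x_jv)|^2-\int|\nabla w_j|^2 ,
\]
where all integrals are over $\R^d$. The last one equals $\langle x_j,\D_0x_j\rangle$. For the other one,
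\[
\int|\nabla(x_jv)|^2=\int v^2+\int\nabla v\cdot\nabla(x_j^2v)=\int v^2+\int x_j^2\,d\mu .
\]
Summing over $j$ proves the lemma.

\subsection{Proof of Lemma \ref{oneD}}\label{pf1D}
Convolution with a mollifier does not increase the first term of $\E$, and changes the second by an arbitrarily small amount. So we may assume that $p$ is smooth. The functional $\E$ is translation invariant, so we may also assume that $\int e^{\kappa t}dp=\int e^{-\kappa t}dp$. Then $\E(p)=\E'(p,p)$ and $\E(p_0)=\E'(p_0,p_0)$, where
\[
\E'(f,g)=\frac1{2\pi}\int_\R\frac{\kappa^2k^{2m}}{k^2+\kappa^2}\hat f\,\overline{\hat g}\,dk
+\kappa^{2m+1}\int f\cosh\kappa t\,dt\int g\cosh\kappa t\,dt .
\]
This form is nonnegative, and therefore
\begin{equation}\label{tangent1}
\E(p)\ge2\E'(p,p_0)-\E'(p_0,p_0).
\end{equation}

\subsubsection*{The potential of $p_0$}
We have $\E'(p,p_0)=\int\Theta p$, where $\Theta$ is the distribution
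\[
\Theta=\kappa^2(-\partial_t^2)^m\,\frac{e^{-\kappa|t|}}{2\kappa}*p_0+\kappa^{2m+1}\cosh(\kappa t)*p_0 .
\]
Since $m$ is odd, carrying out the differentiation gives
\begin{equation}\label{Theta}
\Theta=\sum_{j=0}^{m-1}\kappa^{2m-2j}p_0^{(2j)}+\frac12\kappa^{2m+1}e^{\kappa|t|}*p_0 .
\end{equation}
It follows that $\Theta''-\kappa^2\Theta=\kappa^2p_0^{(2m)}$. On $(-1,1)$ we have $p_0^{(2m)}=-(2m)!$. As $\Theta$ is even, there is a constant $c$ such that
\[
\Theta=(2m)!+c\cosh\kappa t\quad\text{on }(-1,1).
\]

Repeated integration by parts shows that, with the polynomials \eqref{theta},
\[
\int e^{\kappa t}p_0\,dt=2^mm!\,\kappa^{-2m-1}\big(e^{-\kappa}\theta_m(\kappa)-e^\kappa\theta_m(-\kappa)\big).
\]
By the choice of $\kappa$ we have $\theta_m(-\kappa)=0$. So for $|t|\ge1$ the last term of \eqref{Theta} equals
\begin{equation}\label{outside}
2^{m-1}m!\,\theta_m(\kappa)\,e^{\kappa(|t|-1)} .
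\end{equation}

\subsubsection*{The case $m=1$}
Here $\kappa=1$, and $\Theta$ is continuous. By \eqref{outside}, $\Theta=2e^{|t|-1}$ for $|t|\ge1$. Hence $c=0$.

\subsubsection*{The case $m=3$}
Here $\theta_3(\kappa)=\theta_3(\kappa)+\theta_3(-\kappa)=12\kappa^2+30$. By \eqref{outside},
\[
\Theta=(288\kappa^2+720)\,e^{\kappa(|t|-1)}\quad\text{for }|t|>1 .
\]
The functions $p_0$ and $p_0''$ are continuous and vanish at $\pm1$, while
\[
p_0^{(4)}=(72-360t^2)\mathbf 1_{(-1,1)}+48(\delta_1+\delta_{-1}).
\]
Thus $\Theta(1-)=(288\kappa^2+720)-288\kappa^2=720$, and again $c=0$. The singular part of $\Theta$ is the positive measure $48\kappa^2(\delta_1+\delta_{-1})$.

\subsubsection*{Conclusion}
In both cases $\Theta\ge(2m)!$ as a measure on $\R$, with equality on $(-1,1)$. Hence $\E'(p,p_0)\ge(2m)!\int p$. Approximating $p_0$ in $H^{m-1}(\R)$ by smooth functions supported in $(-1,1)$, we also get $\E'(p_0,p_0)=(2m)!\int p_0$. Since the masses of $p$ and $p_0$ agree, \eqref{tangent1} gives $\E(p)\ge\E(p_0)$, as claimed.

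\begin{remark}
For odd $m\ge5$, the sum in \eqref{Theta} contains derivatives of $\delta_{\pm1}$, so $\Theta$ is not bounded below. This is why the reduction to one dimension stops at $d=9$.
\end{remark}

\end{document}
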